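# A short proof of the limit law for the Ising antiferromagnet on random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fabian and Loick found the limiting distribution of the partition function of the Ising antiferromagnet on a random regular graph below the Kesten–Stigum threshold. We give a short, elementary proof. The normalized partition function is a polynomial whose low-order coefficients are determined by the short cycles. An inequality for functions on four points bounds its second moment on a complex domain, and Montel's theorem then gives the limit.

## 1. Introduction

Fix $d\ge3$. Let $\mathbb G$ be a uniformly random simple $d$-regular graph on $n$ vertices, where $n\to\infty$ with $dn$ even. Put

$$
Z_{\mathbb G,\beta}=\sum_{\sigma\in\{\pm1\}^n}\exp\Big(-\beta\sum_{uv\in E(\mathbb G)}\frac{1+\sigma_u\sigma_v}{2}\Big),
\qquad
\beta_{\rm KS}=\log\frac{\sqrt{d-1}+1}{\sqrt{d-1}-1},
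$$

$$
\theta=\frac{e^{-\beta}-1}{e^{-\beta}+1},\qquad \lambda_i=\frac{(d-1)^i}{2i}.
$$

The condition $0<\beta<\beta_{\rm KS}$ is equivalent to $-(d-1)^{-1/2}<\theta<0$. Let $\Lambda_3,\Lambda_4,\dots$ be independent Poisson variables with $\mathbb E\Lambda_i=\lambda_i$.

**Theorem 1 (Fabian–Loick [9]).** *If $d\ge3$ and $0<\beta<\beta_{\rm KS}$, then*

$$
\log Z_{\mathbb G,\beta}-\frac12\log\frac{1+e^\beta}{2+de^\beta-d}
-n\Big(\big(1-\tfrac d2\big)\log2+\tfrac d2\log(1+e^{-\beta})\Big)+\lambda_1\theta+\lambda_2\theta^2
$$

*converges in distribution to*

$$
\log W:=\sum_{i\ge3}\big(\Lambda_i\log(1+\theta^i)-\lambda_i\theta^i\big).
$$

*The infinite product defining $W$ converges almost surely and in $L^2$.*

### Previous work

Coja-Oghlan, Loick, Mezei and Sorkin [7] determined $\log Z_{\mathbb G,\beta}$ up to $o(n)$ for $\beta<\beta_{\rm KS}$, and showed that a phase transition occurs at $\beta_{\rm KS}$.

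Fabian and Loick [9] proved Theorem 1 using Janson's small subgraph conditioning theorem [11]. Their proof finds the cycle distribution in a planted model and evaluates two moments by Laplace's method, the second in nine variables. It also truncates the second moment, using a result of [7] that rests on non-reconstruction on trees.

Recently Bencs, Huang, Lee, Liu and Regts [2], and independently Chen, Wang and Zhang [6], proved that with high probability the partition function has no zeros in a complex neighbourhood of $[0,\beta]$, for each $\beta<\beta_{\rm KS}$. Both papers combine a truncated second moment with a complex form of small subgraph conditioning. The paper [6] also treats the Potts and hard-core models.

### What is new

The contribution is the proof, which makes two simplifications.

1. **No truncation is needed.** The normalized second moment is bounded throughout $0<\beta<\beta_{\rm KS}$, and at nearby complex temperatures (Proposition 3). A single inequality (Lemma 2) replaces the optimization, the Hessian and the non-reconstruction theorem.
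2. **An upper bound by any constant is enough.** Analytic continuation from infinite temperature identifies the limit, including all the constants in Theorem 1. We therefore need no moment asymptotics, no planted model and no small subgraph conditioning.

Apart from textbook analysis and probability, we use only the three classical facts listed in Section 2. The Ising zero-freeness theorem of [2, 6] follows in a few more lines (Section 6).

Several ideas come from elsewhere. The even-subgraph expansion is due to van der Waerden, and Aizenman, Lebowitz and Ruelle [1] used it to study free-energy fluctuations. The scheme of combining tightness with convergence of Taylor coefficients is taken from Bordenave, Chafaï and García-Zelada [5]; see also Shirai [13] and, for Poisson limits, Coste [8]. Tightness is applied to partition functions in [6]. The use of the $d/(d-1)$-norm for moments on regular graphs is due to Galanis, Štefankovič and Vigoda [10]. Inequality (4) below is Bonami's [4].

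## 2. The even-subgraph polynomial

In the *configuration model*, each of the $n$ vertices has $d$ half-edges, and these are joined by a uniformly random perfect matching. Let $X_i$ be the number of $i$-cycles in $\mathbb G$. We use the following facts ([3, 14]; see [12, Chapter 9]).

* **(G1)** The configuration model is simple with probability bounded away from $0$ as $n\to\infty$. Conditioned on being simple, it has the law of $\mathbb G$.
* **(G2)** For fixed $\ell$, the vector $(X_3,\dots,X_\ell)$ converges in distribution to $(\Lambda_3,\dots,\Lambda_\ell)$.
* **(G3)** For fixed $\ell$, with probability $1-o(1)$ the cycles of $\mathbb G$ of length at most $\ell$ are pairwise vertex-disjoint.

Fact (G3) holds because the union of two intersecting cycles has more edges than vertices, while a fixed graph with $v$ vertices and $e$ edges has $O(n^{v-e})$ expected copies.

For a multigraph $G$ on $n$ vertices and $z\in\mathbb C$, define

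$$
Y_G(z)=2^{-n}\sum_{\sigma\in\{\pm1\}^n}\ \prod_{uv\in E(G)}(1+z\sigma_u\sigma_v).
$$

Since $e^{-\beta(1+s)/2}=\frac{1+e^{-\beta}}2(1+\theta s)$ for $s=\pm1$, we have

$$
Z_{\mathbb G,\beta}=2^n\Big(\frac{1+e^{-\beta}}2\Big)^{dn/2}\,Y_{\mathbb G}(\theta).\tag{1}
$$

Expanding the product and summing over $\sigma$ gives $Y_G(z)=\sum_A z^{|A|}$, where $A$ runs over the edge sets in which every vertex has even degree. These sets are exactly the edge-disjoint unions of cycles. Hence, on the event in (G3),

$$
Y_{\mathbb G}(z)=\prod_{i=3}^{\ell}(1+z^i)^{X_i}+O(z^{\ell+1}).\tag{2}
$$

Throughout, $O(z^{\ell+1})$ denotes a holomorphic function whose Taylor coefficients at $0$ vanish up to and including order $\ell$. No uniformity is implied.

## 3. An inequality on four points

Fix $\theta\in(-(d-1)^{-1/2},0)$ and set

$$
p=\frac d{d-1},\qquad
\kappa=\min\Big\{\frac{p-1-\theta^2}3,\ (1+\theta)^2\Big\},\qquad
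D=\Big\{z\in\mathbb C:\operatorname{dist}(z,[\theta,0])<\frac\kappa4\Big\}.
$$

Since $p-1=1/(d-1)$, the Kesten–Stigum condition gives $\kappa>0$. The set $D$ is open and convex. From $\kappa/4\le(p-1-\theta^2)/12$ we get

$$
R:=\sup_{z\in D}|z|<\frac1{\sqrt{d-1}},\qquad \sup_{z\in D}\operatorname{Re}z<\frac1{d-1}.\tag{3}
$$

Let $S=\{\pm1\}^2$. Write each $f:S\to\mathbb C$ as $f(a)=\hat f_0+\hat f_1a_1+\hat f_2a_2+\hat f_3a_1a_2$. Its $p$-norm and variance under the uniform measure are

$$
\|f\|_p=\Big(\frac14\sum_a|f(a)|^p\Big)^{1/p},
$$

$$
V(f)=\|f\|_2^2-|\hat f_0|^2=\sum_{j=1}^3|\hat f_j|^2=\frac1{32}\sum_{a,b}|f(a)-f(b)|^2 .
$$

The edge weight that appears in $|Y_G(z)|^2$ is $K_z(a,b)=(1+za_1b_1)(1+\bar za_2b_2)$. Its quadratic form is

$$
Q_z(f)=\frac1{16}\sum_{a,b\in S}K_z(a,b)f(a)f(b)=\hat f_0^2+z\hat f_1^2+\bar z\hat f_2^2+|z|^2\hat f_3^2 .
$$

**Lemma 2.** *For all $z\in D$ and $f:S\to\mathbb C$,*

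$$
|Q_z(f)|\le\|f\|_p^2-\frac\kappa2\,V(f).
$$

*Proof.* We start from the two-point inequality

$$
x^2+(p-1)y^2\le\Big(\frac{(x+y)^p+(x-y)^p}2\Big)^{2/p}\qquad(x,y\in\mathbb R,\ |y|\le x).\tag{4}
$$

By scaling and continuity it suffices to check it for $x=1$ and $|y|<1$. Since $1<p<2$, every $\binom p{2j}$ is nonnegative. Together with Bernoulli's inequality this gives

$$
\frac{(1+y)^p+(1-y)^p}2=\sum_{j\ge0}\binom p{2j}y^{2j}\ge1+\frac p2(p-1)y^2\ge\big(1+(p-1)y^2\big)^{p/2},
$$

which is (4).

Now choose $t\in[\theta,0]$ with $|z-t|<\kappa/4$, and let $g=|f|$. We bound $Q_t(g)$, then $Q_t(f)$, then $Q_z(f)$.

For $j=1,2,3$, the numbers $\hat g_0\pm\hat g_j$ are the averages of $g$ over two complementary halves of $S$. So (4) and Jensen's inequality give $\hat g_0^2+(p-1)\hat g_j^2\le\|g\|_p^2$. Let $m=\max_{1\le j\le3}\hat g_j^2$, so that $m\ge V(g)/3$. Since $\theta\le t\le0$,

$$
Q_t(g)\le\hat g_0^2+\theta^2m\le\|g\|_p^2-(p-1-\theta^2)m\le\|f\|_p^2-\kappa V(g).
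$$

Next, $K_t(a,b)\ge(1+\theta)^2\ge\kappa$ for all $a,b$. The triangle inequality, applied to the nonnegative kernel $K_t-\kappa$, gives $|Q_t(f)-\kappa\hat f_0^2|\le Q_t(g)-\kappa\hat g_0^2$. As $V(g)+\hat g_0^2=\|f\|_2^2$, it follows that

$$
|Q_t(f)|\le\|f\|_p^2-\kappa\big(V(g)+\hat g_0^2-|\hat f_0|^2\big)=\|f\|_p^2-\kappa V(f).
$$

Finally, $|z|,|t|\le1$, so $|Q_z(f)-Q_t(f)|\le2|z-t|\,V(f)\le\frac\kappa2V(f)$. ∎

## 4. The second moment is bounded

In this section $c,C>0$ depend only on $d$ and $\theta$, and may change from line to line. We use the convention $0^0=1$.

**Proposition 3.** *For all large $n$ and all $z\in D$, we have $\mathbb E|Y_{\mathbb G}(z)|^2\le C$.*

*Proof.* By (G1) it suffices to prove the bound for the configuration model $G$. Pairs of spin configurations are colourings $\xi\in S^n$, and

$$
|Y_G(z)|^2=4^{-n}\sum_{\xi\in S^n}\ \prod_{uv\in E(G)}K_z(\xi_u,\xi_v).
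$$

*Step 1: an exact formula.* Fix $\xi$ with $k_a$ vertices of colour $a$, and give each half-edge the colour of its vertex. Generate the matching by listing the half-edges in uniformly random order and pairing the first with the second, the third with the fourth, and so on.

The resulting word of colours is uniform among the words with $dk_a$ letters $a$ for each $a\in S$. The number of such words is the multinomial coefficient $\binom{dn}{dk}$. The sum of their weights $\prod K_z$ is the coefficient of $x^{dk}=\prod_ax_a^{dk_a}$ in $(16\,Q_z(x))^{dn/2}$, where $x=(x_a)_{a\in S}$. Therefore

$$
\mathbb E|Y_G(z)|^2=\sum_k4^{(d-1)n}\binom nk\binom{dn}{dk}^{-1}\,[x^{dk}]\,Q_z(x)^{dn/2},\tag{5}
$$

where $k$ runs over the vectors in $\mathbb Z_{\ge0}^S$ with sum $n$.

*Step 2: Cauchy's formula.* By Stirling's formula, the ratio of $(dj)!/j!$ to $d^{dj}(j/e)^{(d-1)j}$ lies between $c$ and $C$ for all integers $j\ge0$. Apply this to $n$ and to each $k_a$. With $r_a=(4k_a/n)^{1/p}$, we obtain

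$$
4^{(d-1)n}\binom nk\binom{dn}{dk}^{-1}\le C\prod_a\Big(\frac{4k_a}n\Big)^{(d-1)k_a}=C\prod_ar_a^{dk_a}.
$$

For $\varphi\in[-\pi,\pi]^S$, let $f=f_{k,\varphi}$ be the function $f(a)=r_ae^{\mathrm i\varphi_a}$. Termwise integration gives

$$
\Big(\prod_ar_a^{dk_a}\Big)\,[x^{dk}]\,Q_z(x)^{dn/2}
=\frac1{(2\pi)^4}\int Q_z(f)^{dn/2}\,e^{-\mathrm i d\sum_ak_a\varphi_a}\,\mathrm d\varphi,
$$

even when some $r_a$ vanish. Our choice of $r_a$ makes $\|f\|_p=1$, so Lemma 2 gives $|Q_z(f)|\le e^{-\kappa V(f)/2}$. Thus (5) yields

$$
\mathbb E|Y_G(z)|^2\le C\sum_k\int e^{-cnV(f_{k,\varphi})}\,\mathrm d\varphi.\tag{6}
$$

*Step 3: a Gaussian bound.* The variance is unchanged by permuting the four values of $f$, or by rotating them through a common angle. Fix $o\in S$. At the cost of a constant factor, we may therefore restrict (6) to those $k$ whose largest entry is $k_o$, and set $\varphi_o=0$. Then $1\le r_o\le4^{1/p}$.

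For $a\ne o$, put $j_a=k_o-k_a\ge0$ and $\Delta_a=|f(o)-f(a)|$. Note that $\Delta_a\ge r_o-r_a\ge0$. Since $pr_o^{p-1}\le2\cdot4^{1/d}\le4$, the mean value theorem gives

$$
\frac{j_a}n=\frac{r_o^p-r_a^p}4\le r_o-r_a\le\Delta_a.
$$

By the triangle inequality,

$$
\frac2\pi|\varphi_a|\le|r_o-r_oe^{\mathrm i\varphi_a}|\le\Delta_a+(r_o-r_a)\le2\Delta_a .
$$

Hence

$$
V(f)\ge\frac1{16}\sum_{a\ne o}\Delta_a^2\ge c\sum_{a\ne o}\Big(\frac{j_a^2}{n^2}+\varphi_a^2\Big).
$$

The three integers $j_a$ determine $k$. So the right side of (6) is at most

$$
C\Big(\sum_{j\ge0}e^{-cj^2/n}\Big)^3\Big(\int_{\mathbb R}e^{-cns^2}\,\mathrm ds\Big)^3\le C\,n^{3/2}\,n^{-3/2}=C.\qquad∎
$$

## 5. Proof of Theorem 1

### The limit function

For $z\in D$, using principal logarithms, define

$$
F(z)=\exp\Big(-\tfrac12\log\big(1-(d-1)z\big)-\lambda_1z-\lambda_2z^2+\sum_{i\ge3}\big(\Lambda_i\log(1+z^i)-\lambda_iz^i\big)\Big).
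$$

We have $|\log(1+w)-w|\le|w|^2$ for $|w|\le1/2$, and $\mathbb E|\Lambda_i-\lambda_i|\le\sqrt{\lambda_i}$. Since $R^3<1/2$, for $i\ge3$ this gives

$$
\mathbb E\sup_{z\in D}\big|\Lambda_i\log(1+z^i)-\lambda_iz^i\big|\le\lambda_iR^{2i}+\sqrt{\lambda_i}\,R^i .
$$

The right side is summable by (3). So almost surely the series converges uniformly on $D$. By the second part of (3), $F$ is then holomorphic, bounded and nowhere zero on $D$.

In particular, the product

$$
W=\prod_{i\ge3}(1+\theta^i)^{\Lambda_i}e^{-\lambda_i\theta^i}
$$

converges almost surely to a positive limit. Its factors are independent, with mean $1$ and second moment $e^{\lambda_i\theta^{2i}}$. As $\sum_i\lambda_i\theta^{2i}<\infty$, the partial products form an $L^2$-bounded martingale, so they also converge in $L^2$. This proves the last sentence of Theorem 1.

We have $1-(d-1)\theta=(2+de^\beta-d)/(1+e^\beta)$. By (1), the rest of Theorem 1 therefore says exactly that $\log Y_{\mathbb G}(\theta)\to\log F(\theta)$ in distribution. Both $Y_{\mathbb G}(\theta)$ and $F(\theta)$ are positive, so it suffices to prove

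$$
Y_{\mathbb G}(\theta)\to F(\theta)\quad\text{in distribution.}\tag{7}
$$

Near $0$ we have $-\frac12\log(1-(d-1)z)=\sum_{i\ge1}\lambda_iz^i$. The terms $\lambda_iz^i$ in the definition of $F$ thus cancel order by order. Almost surely, for every $\ell\ge3$,

$$
F(z)=\prod_{i=3}^\ell(1+z^i)^{\Lambda_i}+O(z^{\ell+1}).\tag{8}
$$

This matches (2). It remains to carry the agreement from $0$ to $\theta$.

### Analytic continuation

Write $\|h\|_D$ for the $L^2$ norm of $h$ with respect to area on $D$.

**Lemma 4.** *Let $B\subset D$ be compact and let $M,\varepsilon>0$. There is $\ell\ge3$ such that every holomorphic $h$ on $D$ with $\|h\|_D\le M$ and $h(z)=O(z^{\ell+1})$ satisfies $\max_B|h|<\varepsilon$.*

*Proof.* Otherwise there is a counterexample $h_\ell$ for each $\ell$. By the mean value property and the Cauchy–Schwarz inequality, these functions are locally uniformly bounded. By Montel's theorem, a subsequence converges locally uniformly on $D$. All Taylor coefficients of the limit at $0$ vanish, and $D$ is connected, so the limit is identically zero. This contradicts $\max_B|h_\ell|\ge\varepsilon$. ∎

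Fix a compact set $B\subset D$ and $\varepsilon>0$. By Proposition 3 and Fubini's theorem, $\mathbb E\|Y_{\mathbb G}\|_D^2$ is bounded. Also $\|F\|_D<\infty$ almost surely. By Markov's inequality there is therefore an $M$ such that, for all large $n$,

$$
\mathbb P\big(\|Y_{\mathbb G}\|_D>M/2\big)+\mathbb P\big(\|F\|_D>M/2\big)\le\varepsilon .
$$

Take $\ell$ from Lemma 4. It does not depend on $n$.

The vectors in (G2) are integer-valued, so their laws converge in total variation. We can thus couple $\mathbb G$ with $(\Lambda_i)_{i\ge3}$ so that, with probability $1-o(1)$, we have $X_i=\Lambda_i$ for all $3\le i\le\ell$. By (G3), (2) and (8), it follows that $Y_{\mathbb G}(z)-F(z)=O(z^{\ell+1})$ with probability $1-o(1)$. Lemma 4, applied to $h=Y_{\mathbb G}-F$, now gives

$$
\mathbb P\Big(\max_B|Y_{\mathbb G}-F|\ge\varepsilon\Big)\le\varepsilon+o(1).\tag{9}
$$

Such a coupling exists for every $\varepsilon>0$. Taking $B=\{\theta\}$ proves (7), and with it Theorem 1. ∎

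## 6. Two consequences

Neither of the following is needed for Theorem 1.

**Zero-freeness.** By (9), the probability that $Y_{\mathbb G}$ has a zero in a compact set $B\subset D$ is at most $\mathbb P(\min_B|F|<\varepsilon)+\varepsilon+o(1)$. Since $F$ has no zeros and $\varepsilon$ is arbitrary, this probability tends to $0$.

Identity (1) also holds for complex inverse temperatures near the real axis. So for each $\beta<\beta_{\rm KS}$, with high probability the partition function has no zeros in a fixed complex neighbourhood of $[0,\beta]$. This is the Ising zero-freeness theorem of [2, 6].

**Moments.** Proposition 3 makes $Y_{\mathbb G}(\theta)$ uniformly integrable. Since $\mathbb EW=1$, (7) gives

$$
\mathbb EY_{\mathbb G}(\theta)\to\big(1-(d-1)\theta\big)^{-1/2}e^{-\lambda_1\theta-\lambda_2\theta^2}.
$$

Hence, for all $0<\beta<\beta_{\rm KS}$, we have $Z_{\mathbb G,\beta}/\mathbb EZ_{\mathbb G,\beta}\to W$ in distribution and $\mathbb EZ_{\mathbb G,\beta}^2=O\big((\mathbb EZ_{\mathbb G,\beta})^2\big)$.

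The last bound corrects a remark in [2, §2.1], made there to motivate truncation. Citing [7], that remark says that the normalized second moment is exponentially large when $d^{-1/2}<|\theta|<(d-1)^{-1/2}$. What [7, §2.1] shows is that an *upper bound* on this moment, obtained by comparison with the Erdős–Rényi graph, is exponentially large in that range. The moment itself stays bounded, in agreement with the optimization over balanced pairs in [9, §8].

## References

1. M. Aizenman, J. L. Lebowitz and D. Ruelle, *Some rigorous results on the Sherrington–Kirkpatrick spin glass model*, Comm. Math. Phys. 112 (1987).
2. F. Bencs, B. Huang, D. Z. Lee, K. Liu and G. Regts, *On zeros and algorithms for disordered systems II: the antiferromagnetic Ising model up to Kesten–Stigum*, arXiv:2610.40598 (2026).
3. B. Bollobás, *A probabilistic proof of an asymptotic formula for the number of labelled regular graphs*, European J. Combin. 1 (1980).
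4. A. Bonami, *Étude des coefficients de Fourier des fonctions de $L^p(G)$*, Ann. Inst. Fourier 20 (1970).
5. C. Bordenave, D. Chafaï and D. García-Zelada, *Convergence of the spectral radius of a random matrix through its characteristic polynomial*, Probab. Theory Related Fields 182 (2022); arXiv:2012.05602.
6. Z. Chen, C. Wang and X. Zhang, *Zero-freeness for random regular graphs up to the replica symmetry breaking threshold*, arXiv:2610.40510 (2026).
7. A. Coja-Oghlan, P. Loick, B. F. Mezei and G. B. Sorkin, *The Ising antiferromagnet and max cut on random regular graphs*, SIAM J. Discrete Math. 36 (2022), 1306–1342; arXiv:2009.10483.
8. S. Coste, *Sparse matrices: convergence of the characteristic polynomial seen from infinity*, arXiv:2106.00593 (2021).
9. C. Fabian and P. Loick, *The Ising antiferromagnet in the replica symmetric phase*, arXiv:2103.09775 (2021).
10. A. Galanis, D. Štefankovič and E. Vigoda, *Inapproximability for antiferromagnetic spin systems in the tree non-uniqueness region*, J. ACM 62 (2015); arXiv:1305.2902.
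11. S. Janson, *Random regular graphs: asymptotic distributions and contiguity*, Combin. Probab. Comput. 4 (1995).
12. S. Janson, T. Łuczak and A. Ruciński, *Random Graphs*, Wiley, 2000.
13. T. Shirai, *Limit theorems for random analytic functions and their zeros*, RIMS Kôkyûroku Bessatsu B34 (2012).
14. N. C. Wormald, *The asymptotic distribution of short cycles in random regular graphs*, J. Combin. Theory Ser. B 31 (1981).
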